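\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\one}{\mathbf 1}

\title[Shortcuts and proper actions on quotients of $\ell^p$]
{Shortcuts and proper affine isometric actions of hyperbolic groups
on quotients of $\ell^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, based on shortening paths as in Dehn's algorithm, of the
theorem of Alvarez and Lafforgue that hyperbolic groups act properly by affine
isometries on quotients of $\ell^p$ when $p$ is close to~$1$.
\end{abstract}

\maketitle

\section{Starting point}

Yu \cite{Yu} showed that a hyperbolic group acts properly by affine isometries
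on an $\ell^p$ space when $p$ is large; other proofs appear in \cite{Bou,AL17}.
For $p$ near $1$, property~(T) is an obstruction \cite{BFGM}. Alvarez and
Lafforgue \cite{AL18} overcame it by passing to a quotient of $\ell^p$, and it
is their theorem that we reprove. More recently, Gartland and Zheng \cite{GZ}
used Markov chains on hyperbolic fillings to obtain proper actions on $\ell^p$
itself for $p$ near $1$, which are uniformly Lipschitz instead of isometric.
We first describe the action of \cite{AL18}, which exists for any graph.

\medskip
\noindent
\textbf{From a graph to an affine action.}
Let $X$ be the vertex set of a connected graph, $d$ the graph distance, and
$X^1=\{(x,y)\,;\,d(x,y)=1\}$ the set of oriented edges $e=(e^-,e^+)$.
A \emph{chain} is a finitely supported function $c:X^1\to\mathbf R$, and its
\emph{boundary} is $\partial c=\sum_e c(e)(\one_{e^+}-\one_{e^-})$.
For $1\le p<\infty$, let $\mathcal E_p$ be the quotient of $\ell^p(X^1)$ by the
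closure of the space of chains with zero boundary.

Any path from $x$ to $y$ gives a chain with boundary $\one_y-\one_x$. All chains
with this boundary have the same class $\xi_{x,y}$ in $\mathcal E_p$, and
\begin{equation}\label{norm}
\|\xi_{x,y}\|=\inf\{\|c\|_p\,;\ c\text{ a chain},\ \partial c=\one_y-\one_x\}.
\end{equation}
Suppose that a topological group $G$ acts continuously by isometries on $X$,
and fix $o\in X$. Permuting the edges induces a linear isometric action $\pi$
on $\mathcal E_p$. Since $\pi(g)\xi_{x,y}=\xi_{gx,gy}$ and
$\xi_{x,y}+\xi_{y,z}=\xi_{x,z}$, the formula
\begin{equation}\label{action}
g\cdot\eta=\pi(g)\eta+\xi_{o,go}
\end{equation}
defines an affine isometric action on $\mathcal E_p$. It is continuous: vertex
stabilizers are open, so $g\mapsto g\cdot\eta$ is locally constant when $\eta$
is the class of a chain, and these classes are dense. To say that it is proper
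is to say that $\|\xi_{o,go}\|\to\infty$ as $g\to\infty$.

\medskip

We therefore need lower bounds for \eqref{norm}. Call \emph{weight} a function
$w:X^1\to(0,\infty)$ that does not depend on the orientation, and write
$w(\sigma)$ for the sum of its values on the successive edges of a path $\sigma$.
The next statement is the easy half of the classical duality between flows and
extremal length (see \cite{Duf} for $p=2$).

\begin{prop}\label{duality}
Let $1/p+1/q=1$ and let $w\in\ell^q(X^1)$ be a weight. If $w(\sigma)\ge A$ for
every path $\sigma$ from $x$ to $y$, then $\|\xi_{x,y}\|\,\|w\|_q\ge A$.
\end{prop}

\begin{proof}
Let $f(z)$ be the infimum of $w(\sigma)$ over the paths $\sigma$ from $x$ to $z$.
Then $f(x)=0$, $f(y)\ge A$, and $|f(e^+)-f(e^-)|\le w(e)$ for every edge $e$.
For any chain $c$ with $\partial c=\one_y-\one_x$, H\"older's inequality gives
\[
A\le f(y)-f(x)=\sum_e c(e)\bigl(f(e^+)-f(e^-)\bigr)\le\|c\|_p\,\|w\|_q.\qedhere
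\]
\end{proof}

For $p=1$, the constant weight $1$ yields $\|\xi_{x,y}\|\ge d(x,y)$ in every
graph. For $p>1$, we follow \cite{AL18} and let the weight decay exponentially
away from a geodesic joining $x$ to $y$. The difficulty is that a path might then
lower its weight by making a long detour. In \cite{AL18} this is excluded by
constructing visual metrics, cutting the path according to its projection on the
geodesics, and applying a nesting lemma three times to each piece; the estimate
is then extended to chains by decomposing them into paths and loops.

None of these steps is needed here. Proposition~\ref{duality} replaces the last
one, and the others are replaced by a single observation: \emph{a shortcut saves
at least one whole edge, so if the weight varies slowly enough, a shortcut of
bounded size never increases the weight of a path}. Only paths without such
shortcuts then matter, and in a hyperbolic graph they make no detours.

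The underlying principle, that paths which are nearly minimal for a slowly varying
weight stay near geodesics, is well known. It occurs in the study of the boundary
\cite[Chapter~11]{CDP} and in the Gehring--Hayman theorem of Bonk, Heinonen and
Koskela \cite[Section~5]{BHK}, of which Proposition~\ref{main-prop} below is a
discrete instance. We do not rely on these results: because lengths are integers,
we can work with exact local geodesics, and no stability theorem for
quasi-geodesics is required.

\section{Statement and proof of the main theorem}

We keep the class of spaces considered in \cite{AL18}.

\begin{defi}
A good discrete hyperbolic space is the vertex set $(X,d)$ of a connected
Gromov hyperbolic graph of bounded degree.
\end{defi}

We use hyperbolicity in the form of slim triangles: there is an integer
$\delta\ge0$ such that each vertex on a side of a geodesic triangle is within
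distance $\delta$ of a vertex on one of the other two sides.\footnote{This is
equivalent, up to the value of the constant, to the definition by the four-point
inequality used in \cite{AL18}. Apply \cite[III.H.1.22]{BH} to the metric graph,
all of whose points are within $1/2$ of a vertex.}
Drawing a diagonal shows that each vertex on a side of a geodesic quadrilateral
is within $2\delta$ of a vertex on one of the other three sides.

\smallskip
\noindent
\textbf{Basic example.}
A hyperbolic group $\Gamma$ acts properly on its Cayley graph for a finite
symmetric generating set $S\not\ni1$. This graph is a good discrete hyperbolic
space, and $X^1\simeq\Gamma\times S$ as a $\Gamma$-set.

\smallskip
\noindent
\textit{Notation.}
Let $D\ge2$ bound the degrees of the vertices, and put
\[
k=4\delta+1,\qquad L=2k,\qquad \lambda=1-1/L^2 .
\]
The length of a path is its number of edges. A path is a \emph{local geodesic}
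if all its subpaths of length at most $L$ are geodesics.

\medskip

Here is the result to be proved \cite[Th\'eor\`eme~2.2]{AL18}.

\begin{thm}[Alvarez--Lafforgue]\label{main-thm}
Suppose that a topological group $G$ acts continuously, isometrically and
properly on a good discrete hyperbolic space $(X,d)$. Then there is $p_0>1$ such
that, whenever $1\le p<p_0$, the group $G$ has a continuous proper affine
isometric action on a quotient of the Banach space $\ell^p(X^1)$.
\end{thm}

The basic example gives the following special case.

\begin{cor}
For $p\ge1$ close enough to $1$, a hyperbolic group $\Gamma$ with generating set
$S$ as above acts properly by affine isometries on a quotient of
$\ell^p(\Gamma\times S)$.
\end{cor}

We shall show that the action \eqref{action} is proper. Hyperbolicity enters only
through the following textbook lemma \cite[III.H.1.13]{BH}, which is the basis of
Dehn's algorithm. We include its usual proof.

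\begin{lem}\label{local}
Let $\gamma$ be a geodesic from $x$ to $y$. Every vertex of a local geodesic
$(z_0,\dots,z_N)$ from $x$ to $y$ is within $2\delta$ of $\gamma$.
\end{lem}

\begin{proof}
Choose $z=z_i$ as far as possible from $\gamma$. Put $a=z_{\max(i-k,0)}$ and
$b=z_{\min(i+k,N)}$, and let $[a,a']$ and $[b,b']$ be shortest paths from these
vertices to $\gamma$. The subpath from $a$ to $b$ is a geodesic through $z$. It
forms a quadrilateral with $[a,a']$, $[b,b']$ and a piece of $\gamma$, so one of
these three contains a vertex $u$ with $d(z,u)\le2\delta$.

If $u\in\gamma$, we are done. Otherwise, by symmetry, assume $u\in[a,a']$. Then
$a\notin\gamma$, so $a\neq z_0$ and $d(a,z)=k$. Hence
$d(a,u)\ge k-2\delta>d(z,u)$, and
\[
d(z,\gamma)\le d(z,u)+d(u,a')<d(a,u)+d(u,a')=d(a,\gamma),
\]
contrary to the choice of $z$.
\end{proof}

To a geodesic $\gamma$ we attach the weight
\[
w(e)=\lambda^{d(e,\gamma)},\qquad\text{where }
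d(e,\gamma)=\min\bigl(d(e^-,\gamma),d(e^+,\gamma)\bigr).
\]

\begin{prop}\label{main-prop}
If $\gamma$ is a geodesic from $x$ to $y$, then every path $\sigma$ from $x$ to
$y$ satisfies $w(\sigma)\ge\lambda^{2\delta}\,d(x,y)$.
\end{prop}

\begin{proof}
We use induction on the length of $\sigma$. If $\sigma$ is a local geodesic, each
of its edges has weight at least $\lambda^{2\delta}$ by Lemma~\ref{local}, and
there are at least $d(x,y)$ of them.

Otherwise some subpath $\tau$ of length $m\le L$ has the same endpoints as a path
$\tau'$ of length at most $m-1$. Together they form a loop of length less than
$2m$, any two vertices of which are within $m$ of each other. So if $r$ is the
distance from this loop to $\gamma$, all its edges have weight between
$\lambda^{r+m}$ and $\lambda^r$. Bernoulli's inequality gives
$m\lambda^m\ge m-m^2/L^2\ge m-1$, whence
\[
w(\tau)\ge m\lambda^{r+m}\ge(m-1)\lambda^r\ge w(\tau').
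\]
Replacing $\tau$ by $\tau'$ thus shortens $\sigma$ without increasing its weight,
and the induction hypothesis applies.
\end{proof}

It remains to sum a geometric series, as in \cite{AL18}. Let $p_0>1$ be the
exponent conjugate to $q_0=L^2\log D>1$.\footnote{This value is not optimized.
The proof in \cite{AL18} allows $q_0$ of order $\delta\log D$, against
$\delta^2\log D$ here.}

\begin{prop}\label{growth}
For $1\le p<p_0$, there is $\alpha>0$ such that
$\|\xi_{x,y}\|\ge\alpha\,d(x,y)^{1/p}$ in $\mathcal E_p$ for all $x,y\in X$.
\end{prop}

\begin{proof}
The case $p=1$ was settled after Proposition~\ref{duality}. For $1<p<p_0$, the
conjugate exponent $q$ exceeds $q_0$, so $D\lambda^q\le D\exp(-q/L^2)<1$.
We may assume $n=d(x,y)\ge1$. Let $w$ be the weight attached to a geodesic
$\gamma$ from $x$ to $y$. At most $(n+1)D^r\le2nD^r$ vertices lie at distance $r$
from $\gamma$, and each is an endpoint of at most $2D$ oriented edges. Therefore
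\[
\|w\|_q^q\le\sum_{r\ge0}4nD^{r+1}\lambda^{qr}=Cn,
\qquad\text{where } C=\frac{4D}{1-D\lambda^q}.
\]
Propositions~\ref{duality} and~\ref{main-prop} now give
\[
\|\xi_{x,y}\|\ge\frac{\lambda^{2\delta}\,n}{(Cn)^{1/q}}
=\lambda^{2\delta}C^{-1/q}\,n^{1/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let $1\le p<p_0$. Since $G$ acts properly on $X$ and balls are finite,
$d(o,go)\to\infty$ as $g\to\infty$. By Proposition~\ref{growth},
$\|\xi_{o,go}\|\to\infty$ as well. The continuous affine isometric action
\eqref{action} on the quotient $\mathcal E_p$ of $\ell^p(X^1)$ is therefore proper.
\end{proof}

\begin{thebibliography}{BFGM07}

\bibitem[AL17]{AL17}
A.~Alvarez and V.~Lafforgue,
\emph{Actions affines isom\'etriques propres des groupes hyperboliques sur des
espaces $\ell^p$}, Expo. Math. \textbf{35} (2017), 103--118.

\bibitem[AL18]{AL18}
A.~Alvarez and V.~Lafforgue,
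\emph{Actions affines isom\'etriques propres des groupes hyperboliques sur des
quotients d'espaces $\ell^p$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51}
(2018), 1389--1398. Numbering as in arXiv:1609.09797.

\bibitem[BFGM07]{BFGM}
U.~Bader, A.~Furman, T.~Gelander and N.~Monod,
\emph{Property (T) and rigidity for actions on Banach spaces},
Acta Math. \textbf{198} (2007), 57--105.

\bibitem[BHK01]{BHK}
M.~Bonk, J.~Heinonen and P.~Koskela,
\emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem[Bou16]{Bou}
M.~Bourdon,
\emph{Cohomologie et actions isom\'etriques propres sur les espaces $L_p$},
in Geometry, Topology, and Dynamics in Negative Curvature,
London Math. Soc. Lecture Note Ser. \textbf{425}, Cambridge Univ. Press, 2016.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger,
\emph{Metric Spaces of Non-Positive Curvature},
Grundlehren Math. Wiss. \textbf{319}, Springer, 1999.

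\bibitem[CDP90]{CDP}
M.~Coornaert, T.~Delzant and A.~Papadopoulos,
\emph{G\'eom\'etrie et th\'eorie des groupes},
Lecture Notes in Math. \textbf{1441}, Springer, 1990.

\bibitem[Duf62]{Duf}
R.~J. Duffin,
\emph{The extremal length of a network},
J. Math. Anal. Appl. \textbf{5} (1962), 200--215.

\bibitem[GZ26]{GZ}
C.~Gartland and T.~Zheng,
\emph{Uniformly Lipschitz hyperbolic group actions on $\ell^p$},
arXiv:2609.30583 (2026).

\bibitem[Yu05]{Yu}
G.~Yu,
\emph{Hyperbolic groups admit proper affine isometric actions on $\ell^p$-spaces},
Geom. Funct. Anal. \textbf{15} (2005), 1144--1151.

\end{thebibliography}

\end{document}
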